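# Lower Bounds on the Deficiency of Maximal Partial $t$-Spreads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partial $t$-spread of $\mathrm{PG}(n,q)$ with small deficiency can be completed to a spread. The known bounds on the admissible deficiency come from planar blocking sets. They do not depend on $t$, and they have order $\sqrt q$ when $q$ is a square. It is shown that every deficiency up to $q-2$ is admissible for $t\ge3$, and every deficiency up to $0.69q$ for $t=2$, for all $q$ and $n$. For every $q$, the admissible deficiency grows at least linearly with $t$. The proof combines a count of pairs of holes with polynomials which isolate one point of a scattered linear set. It also applies to quadrics and Hermitian varieties.

## I. Introduction

Let $\Delta_q(n,t)$ denote the smallest deficiency of a maximal partial $t$-spread of $\mathrm{PG}(n,q)$ which is not a spread, where $t+1$ divides $n+1$. Here a *partial $t$-spread* is a set $\mathcal S$ of pairwise disjoint $t$-dimensional subspaces, and its *deficiency* is
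$$\delta=\frac{q^{n+1}-1}{q^{t+1}-1}-|\mathcal S| .$$
Thus every partial $t$-spread of deficiency less than $\Delta_q(n,t)$ is contained in a spread. If all maximal partial $t$-spreads are spreads, we put $\Delta_q(n,t)=\infty$. Background can be found in [14].

The first bound, $\Delta_q(3,1)\ge\sqrt q+1$, is due to Mesner [16]. Blokhuis and Metsch [3] raised it to $\sqrt{2q}$. For general $n$ and $t$, Govaerts and Storme [10] proved
$$\Delta_q(n,t)\ge\varepsilon(q),\tag{1}$$
where $q+\varepsilon(q)$ is the size of the smallest nontrivial blocking set in $\mathrm{PG}(2,q)$, $q>2$. One has $\varepsilon(q)=(q+3)/2$ for odd primes [1], but only $\varepsilon(q)=\sqrt q+1$ for squares [7].

The obstacle to improving (1) comes from subfields. Metsch and Storme [18] showed, for $n=2t+1$ and square $q$, that the uncovered points of a maximal partial spread of small deficiency form disjoint Baer subgeometries. In [11] this was proved for all $n$, for square $q>16$ and $\delta<q^{5/8}/\sqrt2+1$. It remained open whether such partial spreads exist.

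For $n=2t+1$ a partial spread defines a net, and the completion theorems of [6], [17], [21] apply. However, the new components which they supply need only be subspaces over the prime field. They settle the question in their range only when $q$ is prime.

Here the subfield configurations are excluded. For all $q$ and $n$ we prove
$$\Delta_q(n,t)\ge q-1\quad(t\ge3),\qquad\qquad \Delta_q(n,2)>q/\sqrt[3]{3},\tag{2}$$
and, for $t\ge2$,
$$\Delta_q(n,t)>\begin{cases}\dfrac{t-1}{4}\,(q-1)& q\text{ odd},\\[2mm] \Big(\dfrac{t+7}{4}-h\Big)(q-1)& q=2^h\ge4 .\end{cases}\tag{3}$$
In particular, for $t\ge2$ the Baer configurations left open in [11] do not occur. The bound $q-1$ fails for lines, since $\mathrm{PG}(3,7)$ has a maximal partial spread of deficiency $5$ [13]. We do not claim that (2) and (3) are tight. Compare the maximal partial plane spreads of [9], whose deficiencies have order $q^2$ or more.

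Throughout, $q=p^h$ with $p$ prime, $t\ge2$, and
$$k=t+1,\qquad N=q^k,\qquad V=\mathbb F_q^{\,n+1},\qquad \sigma=\frac{|V|-1}{N-1}.$$
The members of a partial $t$-spread are regarded as $k$-dimensional subspaces of $V$. More generally, an *additive packing* is a family $\mathcal S$ of subgroups of $(V,+)$ of order $N$ which pairwise intersect in $\{0\}$. Its deficiency is $\delta=\sigma-|\mathcal S|$. A *hole* is a nonzero vector which lies in no member of $\mathcal S$. The set $H$ of holes satisfies $H=-H$ and
$$|H|=\delta(N-1).$$

A *form* is a homogeneous polynomial on $V$ over $\mathbb F_q$. For $Y\subseteq V$ we write $\mathbb F_qY=\{\lambda y:\lambda\in\mathbb F_q,\ y\in Y\}$. A polynomial $F$ *isolates* a nonzero vector $x$ in $Y$ if $F(x)\ne0$ and $F$ vanishes on $Y\setminus\mathbb F_qx$.

## II. Pairs of Holes and Sums over Holes

The first lemma shows that the differences of pairs of holes are almost determined by $\delta$. It rests on the inequality $j(j-1)\ge0$ for integers $j$, as in Bose and Bush [4] and Drake and Freeman [8]. Pairs of holes of binary codes are counted in [19].

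For $v\ne0$, let $c(v)$ be the number of $x\in H$ with $v-x\in H$.

**Lemma 1.** *For an additive packing of deficiency $\delta$ and every $v\neq0$,*
$$\big|\,c(v)-(N-2\delta)\,1_H(v)\,\big|\le\delta(\delta-1).$$

*Proof.* Put $f=1_H+\delta\,1_{\{0\}}$. Then
$$f=1_V+(\sigma-1)1_{\{0\}}-\sum_{X\in\mathcal S}1_X .$$
Since $\sigma\equiv1\pmod N$, each Fourier coefficient $\hat f(\chi)=\sum_vf(v)\chi(v)$ is an integer multiple of $N$. Hence $g=f*f-Nf$ has Fourier coefficients $\hat f(\hat f-N)\ge0$. By Fourier inversion,
$$|g(v)|\le g(0)=|H|+\delta^2-N\delta=\delta(\delta-1).$$
For $v\ne0$ we have $g(v)=c(v)-(N-2\delta)1_H(v)$. ∎

The second lemma uses linearity over $\mathbb F_q$.

**Lemma 2.** *Let $H$ be the set of holes of a partial $t$-spread. If $F$ is a polynomial of degree less than $k(q-1)$ with $F(0)=0$, then $\sum_{v\in H}F(v)=0$.*

*Proof.* A polynomial of degree less than $m(q-1)$ sums to zero over $\mathbb F_q^m$. This is the lemma behind the Chevalley–Warning theorem [15, Ch. 6]. Apply it to $V$ and to each member of $\mathcal S$. ∎

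**Corollary 1.** *Let $x$ be a hole of a partial $t$-spread.*

*(a) If $F$ isolates $x$ in $H$, and the degree of every monomial of $F$ is a positive multiple of $q-1$, then $\deg F\ge k(q-1)$.*

*(b) A form which isolates $x$ in $H$ has degree greater than $t(q-1)$.*

*Proof.* In (a), $F$ is constant on the nonzero multiples of $x$. Its sum over $H$ is therefore $-F(x)\ne0$, and Lemma 2 applies.

For (b), suppose that the degree is at most $t(q-1)$. Raise it to exactly $t(q-1)$ by multiplying with a power of a linear form which is nonzero at $x$. This contradicts (a). ∎

## III. Subgroups of Holes

This section is preparatory. It applies the clique argument of Bruck [6], Bose and Laskar [5] and Metsch [17]. We give the proof because, for $n>2t+1$, the graph involved need not be strongly regular.

**Theorem 1.** *Let an additive packing have deficiency $\delta\ge1$, where $3\delta^3\le N$. Then $H\cup\{0\}$ contains exactly $\delta$ subgroups of order $N$, and their nonzero elements partition $H$.*

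*Proof.* Let $\mathcal K$ be the family of all subgroups of order $N$ in $H\cup\{0\}$. It suffices to show that $\mathcal K$ is nonempty and that its members pairwise intersect trivially. Indeed, $\mathcal S\cup\mathcal K$ is then an additive packing of smaller deficiency. If it had holes, the same assertion would give a member of $\mathcal K$ among them, which is absurd.

If $\delta=1$, Lemma 1 shows that $H\cup\{0\}$ is closed under addition, and we are done. So let $\delta\ge2$ and put
$$\mu=\delta(\delta-1),\qquad m=\lfloor3\delta/2\rfloor,\qquad a=N-2\delta-\mu+1,\qquad u=N-2\delta+\mu+2 .$$
Note that $N\le u<2N$.

Call two vectors *adjacent* if their difference is a hole. For $x\in H$, let $L(x)\subseteq H$ consist of $x$ and the common neighbours of $0$ and $x$. Lemma 1 gives three facts.

- Two nonadjacent vectors have at most $\mu$ common neighbours. Hence $|L(x)\cap L(y)|\le\mu-1$ for distinct nonadjacent holes $x,y$.
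- $|L(x)|\ge a$ for every hole $x$.
- An edge and the common neighbours of its ends comprise at most $u$ vectors.

Suppose that $m+1$ holes are pairwise nonadjacent. We have
$$a-\tfrac12m(\mu-1)\ \ge\ N-\tfrac14(3\delta^3+\delta^2+\delta-4)\ \ge\ N-\delta^3\ \ge\ \tfrac23N .$$
So the union of the corresponding sets $L(x)$ has at least $(m+1)\cdot\frac23N>\delta N$ elements. This exceeds $|H|$.

Hence a largest set $x_1,\dots,x_e$ of pairwise nonadjacent holes has $e\le m$. The elements of $L(x_1)$ outside $L(x_2)\cup\dots\cup L(x_e)$ are pairwise adjacent, since otherwise two of them could replace $x_1$. Together with $0$ they form a clique of size at least
$$b=a+1-(m-1)(\mu-1).$$
Here $b\le N$. Using $2(m-1)\le3\delta-2$ we find
$$2b-u-\mu\ \ge\ N+\delta-(3\delta+2)\mu\ >\ 0 .\tag{4}$$
In particular, $b-1>N/2$.

Call a maximal clique *large* if it has at least $b$ vertices. Two distinct maximal cliques contain a nonadjacent pair, so they share at most $\mu$ vertices. If they share an edge, their union has at most $u$ vertices. By (4), two distinct large cliques therefore share at most one vertex. It follows that the number of large cliques through $0$ is at most $|H|/(b-1)<2\delta<b$.

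Let $C$ be a large clique through $0$. The translates $C-y$, $y\in C$, are large cliques through $0$, so two of them coincide. Thus $C+z=C$ for some $z\ne0$. Every translate $C-y$, $y\in C$, then contains both $0$ and $z$, and so all of them equal $C$. Hence $C$ is a subgroup. Its order is a power of $p$ strictly between $N/2$ and $2N$, so it is $N$.

Conversely, a member of $\mathcal K$ is a clique of size $N\ge b$. It lies in a large clique through $0$, and hence equals it. So $\mathcal K$ is the set of large cliques through $0$. This set is nonempty, and its members pairwise intersect trivially. ∎

## IV. Isolating a Point of a Scattered Subspace

Let $\mathbb F_r$ be a proper subfield of $\mathbb F_q$, and write
$$q=r^s,\qquad \theta=\frac{q-1}{r-1},\qquad w=t+\Big\lceil\frac{t}{s-1}\Big\rceil .$$
An $\mathbb F_r$-subspace $K$ of $V$ is *scattered* [2] if $K\cap\lambda K=\{0\}$ for all $\lambda\in\mathbb F_q\setminus\mathbb F_r$. Subspaces of scattered subspaces are scattered. In this section all dimensions are taken over $\mathbb F_r$.

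Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_r$ be the trace, and let $T$ be its kernel, which has dimension $s-1$. Let $K^\perp$ be the $\mathbb F_r$-space of those linear forms $\ell$ for which $\ell(K)\subseteq T$.

Every $\mathbb F_r$-linear functional on $V$ equals $\operatorname{Tr}\circ\,\ell$ for a unique linear form $\ell$. Therefore, for $x\ne0$, the orthogonal complement of $\{\ell(x):\ell\in K^\perp\}$ under the trace form is $\{\lambda:\lambda x\in K\}$. For scattered $K$ this gives
$$\{\ell(x):\ell\in K^\perp\}=\begin{cases}\mathbb F_q& \text{if }x\notin\mathbb F_qK,\\ T&\text{if } x\in K\setminus\{0\}.\end{cases}\tag{5}$$

Given $\ell_1,\dots,\ell_s\in K^\perp$, consider the $\theta$ linear forms
$$c_1\ell_1+\dots+c_s\ell_s,\tag{6}$$
where $c$ ranges over the nonzero vectors of $\mathbb F_r^s$ whose first nonzero entry is $1$. At each $y\in K$ one of the forms (6) vanishes, because the $s$ values $\ell_i(y)$ lie in $T$.

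**Lemma 3.** *If $K$ is scattered and $x\notin\mathbb F_qK$, then some form of degree $\theta$ vanishes on $\mathbb F_qK$ but not at $x$.*

*Proof.* By (5), choose the $\ell_i$ so that their values at $x$ form a basis of $\mathbb F_q$. Take the product of the forms (6). ∎

To isolate a vector of $K$ itself we descend through a chain of subspaces.

**Lemma 4.** *Let $K$ be scattered of dimension $d$, and let $0\neq x\in K$. Then there is $\ell\in K^\perp$ with $\ell(x)=0$ and*
$$\dim(K\cap\ker\ell)\le\max\{d-s+1,\ s-1\}.$$

*Proof.* Choose $\ell$ uniformly at random in $(K+\mathbb F_qx)^\perp=\{\ell\in K^\perp:\ell(x)=0\}$. For $\lambda\in\mathbb F_q\setminus\mathbb F_r$, we have $\lambda\ell\in K^\perp$ exactly when $\ell\in(\lambda K)^\perp$. This has probability
$$\frac{|K+\mathbb F_qx|}{|K+\lambda K+\mathbb F_qx|}\le\frac{r^{d+s-1}}{r^{2d}}=r^{s-1-d}.$$

Let $i\ge1$ be the codimension of $\ell(K)$ in $\mathbb F_q$. Exactly $r^i$ scalars $\lambda$ satisfy $\lambda\ell\in K^\perp$, and they include $\mathbb F_r$. So the mean of $r^i-r$ is less than $r^{2s-1-d}$. Fix $\ell$ with $r^i-r<r^{2s-1-d}$.

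If $i\ge2$, then $r^{i-1}\le r^i-r$, and so $i\le2s-1-d$. Thus $i\le\max\{1,\,2s-1-d\}$ in all cases. The lemma follows since $\dim(K\cap\ker\ell)=d-s+i$. ∎

Now let $K$ be scattered of order $N$, so that $\dim K=ks$, and let $0\ne x\in K$. Since $w(s-1)\ge ts$, applying Lemma 4 $w$ times gives a chain
$$K=K_0\supseteq K_1\supseteq\dots\supseteq K_w\ni x,\qquad K_j=K_{j-1}\cap\ker\phi_j,\qquad \phi_j\in K_{j-1}^\perp,\tag{7}$$
with $\dim K_w\le s$. The space $K_w$ determines at most $\theta$ projective points. Hence $x$ is isolated in $\mathbb F_qK_w$ by a product of at most $\theta-1$ linear forms.

**Lemma 5.** *Some form of degree at most $(w+1)(\theta-1)$ isolates $x$ in $\mathbb F_qK$.*

*Proof.* Fix $j$ and put $\ell_1=\phi_j$. By (5), choose $\ell_2,\dots,\ell_s\in K_{j-1}^\perp$ whose values at $x$ form a basis of $T$. Then $\phi_j$ is the only one of the forms (6) which vanishes at $x$. The product of the other $\theta-1$ forms is nonzero at $x$, and it vanishes on $K_{j-1}\setminus K_j$.

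Multiply these $w$ products together with the form which isolates $x$ in $\mathbb F_qK_w$. ∎

For $r=2$ we have $\theta=q-1$, and the degree in Lemma 5 is too large to be useful. In that case we first isolate $x$ with an inhomogeneous polynomial and then correct the degrees of its terms.

**Lemma 6.** *If $r=2$, then $x$ is isolated in $\mathbb F_qK$ by a polynomial of degree at most*
$$w(q/2-1)+s(q-1),$$
*in which the degree of every monomial is a positive multiple of $q-1$.*

*Proof.* With the notation of (7), let
$$Q=\prod_{j=1}^{w}\ \sum_{i=0}^{s-1}\phi_j^{\,2^i-1}.$$
Then $\deg Q\le w(q/2-1)$ and $Q(x)=1$. If $y\in K_{j-1}\setminus K_j$, the $j$th factor at $y$ equals $\operatorname{Tr}(\phi_j(y))/\phi_j(y)=0$. So $Q$ vanishes on $K\setminus K_w$.

Choose $\ell_1,\dots,\ell_{s-1}\in K^\perp$ whose values at $x$ form a basis of $T$. Consider the $s\times(s-1)$ matrix $(\ell_j^{\,2^i})$, with rows indexed by $i=0,\dots,s-1$. Let $M_i$ be the determinant obtained by deleting row $i$. It is a form of degree $q-1-2^i$.

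At $y\in K$ the rows sum to zero. Since the characteristic is $2$, all $M_i(y)$ have a common value $M(y)$. From $M_{s-1}^2=M_0$ we get $M(y)\in\{0,1\}$. Moreover $M(x)=1$, because the Moore determinant of linearly independent elements is nonzero [15, Ch. 3].

Write $Q=\sum_eQ_e$, where $Q_e$ is a form of degree $e$. For each $e$ choose a nonempty set $I_e\subseteq\{0,\dots,s-1\}$ with $\sum_{i\in I_e}2^i\equiv e\pmod{q-1}$, and put
$$\tilde Q=\sum_eQ_e\prod_{i\in I_e}M_i .$$
The $e$th term has degree $e+|I_e|(q-1)-\sum_{i\in I_e}2^i$. This is a multiple of $q-1$, and it is at most $e+(s-1)(q-1)$. Hence, for $y\in K$ and $\lambda\ne0$,
$$\tilde Q(\lambda y)=\tilde Q(y)=M(y)Q(y).$$

Finally, multiply $\tilde Q$ by a product of exactly $q-1$ linear forms which isolates $x$ in $\mathbb F_qK_w$. ∎

## V. Bounds on the Deficiency

Let $\mathcal S$ be a maximal partial $t$-spread of deficiency $\delta\ge1$, where $3\delta^3\le N$. Let $\mathcal K$ be the family of $\delta$ subgroups given by Theorem 1. It consists of *all* subgroups of order $N$ in $H\cup\{0\}$, so it is permuted by $\mathbb F_q^*$.

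For $K\in\mathcal K$, the set $\{\lambda:\lambda K\subseteq K\}$ is a subfield $\mathbb F_r$, which we call the *field of $K$*. It is a proper subfield, since otherwise $K$ could be added to $\mathcal S$. If $\lambda\notin\mathbb F_r$, then $\lambda K$ is another member of $\mathcal K$. Thus $K$ is scattered over $\mathbb F_r$, and its orbit has $\theta$ members.

The orbit sizes sum to $\delta$. Also, $H$ is the disjoint union of the sets $\mathbb F_qK\setminus\{0\}$, one for each orbit.

Fix $K\in\mathcal K$ and $0\ne x\in K$. Apply Lemma 3 to a representative of each of the other orbits. The product of the resulting forms has degree $\delta-\theta$. It is nonzero at $x$ and vanishes on $H\setminus\mathbb F_qK$. Multiplying by the form of Lemma 5 and using Corollary 1(b), we get
$$(w+1)(\theta-1)+\delta-\theta\ \ge\ t(q-1)+1 .$$

If every member of $\mathcal K$ has field $\mathbb F_2$, then $s=h$ and all the forms from Lemma 3 have degree $q-1$. Lemma 6 and Corollary 1(a) then give
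$$w(q/2-1)+h(q-1)+\delta-(q-1)\ \ge\ k(q-1).$$
This proves the following theorem.

**Theorem 2.** *Let a maximal partial $t$-spread have deficiency $\delta\ge1$, where $3\delta^3\le q^{t+1}$. Then $q$ is not prime. For every $K\in\mathcal K$, with $r,s,\theta,w$ determined by the field of $K$,*
$$\delta\ \ge\ t(q-1)+2-w(\theta-1).\tag{8}$$
*If every member of $\mathcal K$ has field $\mathbb F_2$, then also*
$$\delta\ \ge\ (t+2-h)(q-1)-w(q/2-1).\tag{9}$$

We now evaluate these inequalities. Note that $w=2t$ and $\theta-1=r$ when $s=2$, while $w\le t+\lceil t/2\rceil$ when $s\ge3$.

**Theorem 3.** *For all $q$ and $n$ we have $\Delta_q(n,t)\ge q-1$ if $t\ge3$, and $\Delta_q(n,2)>q/\sqrt[3]3$.*

*Proof.* Suppose that a maximal partial $t$-spread has positive deficiency $\delta$ which violates the bound. Then $3\delta^3\le N$, so $q$ is not prime. It follows that $\delta\le q-2$ also when $t=2$, since then $q=4$ or $q\ge8$.

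Choose $K\in\mathcal K$ whose field $\mathbb F_r$ is as large as possible.

- If $r=2$, then $\delta\ge\theta=q-1$, a contradiction.
- If $r=3$, then every orbit has at least $(q-1)/2$ members. So there is only one orbit, and $\delta=\theta=(q-1)/2$. For $s\ge3$ we have $w\le2t-1$, and (8) gives $\delta\ge\theta+2t+1$. For $s=2$ we have $\theta=4$, and (8) gives $\delta\ge2t+2\ge6$. Both are contradictions.
- If $r\ge4$ and $s\ge3$, then $w\le3(t-1)\le(r-1)(t-1)$. Hence $w(\theta-1)\le(t-1)(q-1)$, and (8) gives $\delta>q$.
- If $r\ge4$ and $s=2$, then (8) gives $\delta\ge t(q-1-2r)+2\ge2q-4r\ge q$.

The last two cases also contradict $\delta\le q-2$. ∎

For non-prime $q$ one has $\varepsilon(q)\le q/p+1$. So, for every $t\ge3$, Theorem 3 improves (1) by a factor of about $p$ or more. For square $q$ the factor is about $\sqrt q$.

**Theorem 4.** *The bounds (3) hold for all $t\ge2$ and all $n$. If $q$ is prime, then $\Delta_q(n,t)>(q^{t+1}/3)^{1/3}$.*

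*Proof.* The second statement is part of Theorem 2.

For the first, suppose that a maximal partial $t$-spread has deficiency $1\le\delta\le(t-1)(q-1)/4$. Since $3(t-1)^3\le64\cdot2^{t-2}$, we have $3\delta^3\le N$, and Theorem 2 applies.

Suppose that some $K\in\mathcal K$ has $r\ge3$.

- If $s=2$, then $w(\theta-1)=2tr\le\frac34t(q-1)$.
- If $s\ge3$, then $w\le(3t+1)/2$ and $\theta-1<(q-1)/2$.

In both cases $w(\theta-1)\le\frac14(3t+1)(q-1)$. Then (8) gives $\delta>(t-1)(q-1)/4$, a contradiction. This proves (3) for odd $q$.

For $q=2^h\ge4$, the bound in (3) is at most $(t-1)(q-1)/4$. So we may assume that every member of $\mathcal K$ has field $\mathbb F_2$.

- If $h\ge3$, then $w(q/2-1)<\frac14(3t+1)(q-1)$, and (9) gives $\delta>\big(\frac{t+7}{4}-h\big)(q-1)$.
- If $h=2$, then (9) gives $\delta\ge t>\frac34(t-1)$.

Both agree with (3). ∎

In the ranges of Theorems 3 and 4 we have $3\delta^3\le N$. By Theorem 1, the completion to a spread is therefore unique.

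*Example 1:* Let $q=p^2$. The only proper subfield is $\mathbb F_p$, and (8) reads
$$\delta\ge t(q-2\sqrt q-1)+2\qquad\text{whenever }3\delta^3\le q^{t+1}.$$
This gives the following bounds for all $n$, with the values from (1) in parentheses:
$$\Delta_{25}(n,3)\ge44\ \ (6),\qquad \Delta_{49}(n,3)\ge104\ \ (8),\qquad \Delta_{49}(n,4)\ge138\ \ (8).$$

*Example 2:* For $q=4$, inequality (9) gives $\Delta_4(n,t)\ge t$, whereas (1) gives $3$ for every $t$.

## VI. Generalization for Polar Spaces

The ambient space was used only in Lemmas 1 and 2, so it can be replaced by other point sets. Let $P$ be the set of nonzero vectors of a nonsingular quadric or Hermitian variety of rank $t+1$ over $\mathbb F_q$. Its *generators* are the $t$-dimensional projective subspaces which it contains.

The number $\sigma=|P|/(N-1)$ is an integer. A partial spread $\mathcal S$ of generators has deficiency $\sigma-|\mathcal S|$, and its holes are the uncovered vectors of $P$. Additive packings are now required to lie in $P\cup\{0\}$.

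Let $\mathcal G$ be the set of all generators or, for a hyperbolic quadric, one of the two families of generators. Each point lies in the same number $\gamma$ of members of $\mathcal G$. The number $\gamma$ is a product of factors $1+p^i$ with $i\ge1$, so $\gamma\equiv1\pmod p$. Moreover,
$$\gamma\,\big(1_P+\sigma1_{\{0\}}\big)=\sum_{X\in\mathcal G}1_X .\tag{10}$$

The Fourier coefficients of $1_P+\sigma1_{\{0\}}$ are integers, because $P$ is invariant under $\mathbb F_q^*$. By (10) they are multiples of $N$. Hence Lemma 1 holds, with
$$f=1_P+\sigma1_{\{0\}}-\sum_{X\in\mathcal S}1_X .$$
By (10) again, a polynomial of degree less than $k(q-1)$ which vanishes at $0$ sums to zero over $P$. Hence Lemma 2 holds as well. The remaining proofs are unchanged, and we obtain the following theorem.

**Theorem 5.** *In a nonsingular quadric or Hermitian variety of rank $t+1\ge3$ over $\mathbb F_q$, the deficiency of a maximal partial spread which is not a spread satisfies the bounds of Theorems 3 and 4.*

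The corresponding general bound obtained from blocking sets is $\varepsilon(q)$ [12]. We give two consequences of Theorem 5.

- By triality, every partial ovoid of $Q^+(7,q)$ with more than $q^3-q+2$ points is contained in an ovoid.
- For odd $q$ and $m\ge2$, the quadric $Q(4m,q)$ has no spread [20]. Hence its partial spreads have at most $q^{2m}-q+2$ members, and also fewer than $q^{2m}+1-(m-1)(q-1)/2$ members.
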